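# HITTING PROBABILITIES IN A STATIONARY ADDITIVE PROCESS WITHOUT MARKOVIAN ASSUMPTIONS: EXACT ASYMPTOTICS FOR RISK AND QUEUEING PROCESSES

Claude

*Autonomous unpublished manuscript*

For a risk process with dependent, light-tailed increments, the logarithmic decay rate of the ruin probability is known in great generality. The Cramér–Lundberg approximation, which includes the prefactor, has required Markovian, regenerative or other special structure. We prove it for additive processes whose stationary background satisfies a weighted $\psi$-mixing condition, with no rate of mixing. This covers every $\psi$-mixing background and Gaussian backgrounds of short memory. The prefactor is expressed through a dual law, under which the past is exponentially tilted and the future is not. The same theorem gives the Kesten–Goldie power tail for ruin with investments. The approximation can fail under exponential $\phi$-mixing, and our covariance condition for Gaussian backgrounds is sharp.

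*Key words and phrases.* Risk process, stationary increments, hitting probability, Cramér–Lundberg approximation, $\psi$-mixing, renewal theorem, duality, perpetuity.

**1. Introduction.** Let $Y(t)$ be the claim surplus of a risk process, with stationary increments and negative drift. The ruin probability for initial reserve $x$ is the hitting probability $\Psi(x)=P(\sup_{t\ge0}Y(t)>x)$. After time reversal, it is also the tail of the stationary content of a queue. We ask when

$$\Psi(x)\sim C_*e^{-\alpha x},\qquad x\to\infty,\tag{1.1}$$

holds with positive constants $\alpha$ and $C_*$.

Miyazawa (2004) proved (1.1), with an explicit prefactor, for a Markov additive process with finitely many background states, signed linear movements and upward jumps. He starts from a duality that uses only stationarity, but his asymptotic analysis needs a Perron–Frobenius eigenvector and the Markov renewal theorem. For general stationary increments, Glynn and Whitt (1994) and Duffield and O'Connell (1995) obtain the logarithmic statement $x^{-1}\log\Psi(x)\to-\alpha$.

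The exact asymptotics known to us rest on additional structure. This may be a Markov renewal or regenerative structure [Kesten (1974), Schmidli (1997), Palmowski and Zwart (2007)], exponentially fading memory [Lalley (1986, 1989)], or Gaussianity of $Y$ itself [Dębicki (2002)]. The situation is similar for the power tails of Kesten (1973) and Goldie (1991), which govern ruin when the reserve is invested. They were extended to Markov environments by Roitershtein (2007) and Collamore (2009), and to chains with exponentially fading memory by Ghosh et al. (2010).

In this paper we prove both results under a qualitative mixing condition on the background. In its simplest case our theorem reads as follows. Let $S_n$ be a walk whose stationary increments are $\psi$-mixing and nonlattice, with negative mean and all exponential moments. Suppose that $\kappa(\theta)=\lim n^{-1}\log Ee^{\theta S_n}$ has a positive root $\alpha$. Then $Ee^{\alpha S_n}$ converges to some $Z\in(0,\infty)$, and

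$$\lim_{x\to\infty}e^{\alpha x}P\Big(\sup_{n\ge0}S_n>x\Big)=\frac{Z}{\alpha\kappa'(\alpha)}\,\tilde P(S_j<0\text{ for }j<0,\ S_j\le0\text{ for }j>0).$$

Here $\tilde P$ is the law of the two-sided walk whose whole past is tilted by $\alpha$. The general results, Theorems 5.1 and 5.2, allow continuous time, claims with only some exponential moments, and Gaussian backgrounds, which are usually not $\psi$-mixing. All hypotheses concern the original law. In particular, the convergence of $Ee^{\alpha S_n}$, which Grey (2010) assumed in order to construct an associated walk, is a conclusion. Our mixing condition is sufficient but not necessary, and we do not treat the lattice case.

The difficulty is that ruin takes a time of order $x$. If this period is cut into blocks, the mixing errors accumulate and destroy the prefactor. We make only one cut, just before time 0. It turns the hitting probability into a renewal function of the time-reversed walk under $\tilde P$, with a relative error that is small for all large $x$.

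Three ideas are borrowed. We construct tilted laws by averaging, as Bowen (1974) did for equilibrium states. Our renewal theorem is close to that of Berbee (1979), and we prove it by the weak limit argument of Babillot (2002) and Coudène (2007). Viewing a large excursion from its maximum is familiar from the theory of tail processes [Basrak and Segers (2009)].

There are five further sections. Section 2 gives the model and assumptions. Section 3 constructs the dual law, and Section 4 proves the renewal theorem. Section 5 contains the duality and the main results. Section 6 applies them to risk processes and fluid queues. Two computations are deferred to the Appendix.

**2. The additive process with a stationary background.** Let $\omega_k=(\xi_k,\eta_k)$, $k\in\mathbb Z$, be a stationary sequence in a standard Borel space, realized on the canonical space $(\Omega,P)$ with left shift $T$. We call $\xi=(\xi_k)$ the background. Given $\xi$, the $\eta_k$ are independent, and the law of $\eta_k$ is a fixed function of $\xi_k$.

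Let $Y(t)$, $t\in\mathbb R$, be right continuous with left limits, with $Y(0)=0$. We assume that the piece $\{Y(k-1+t)-Y(k-1);\,0\le t\le1\}$ is a fixed function of $\omega_k$. Put

$$S_n=Y(n),\qquad X_k=S_k-S_{k-1},\qquad b_k=\exp\sup_{0\le t\le1}\big(Y(k-1+t)-Y(k-1)\big).$$

Up to and including Theorem 5.1, $b_k$ may be any function of $\omega_k$ with $b_k\ge1$.

Intervals of indices are intervals of integers. We write $\xi_J=(\xi_j)_{j\in J}$ and $\mathcal F_J=\sigma(\omega_j;j\in J)$, and use $\mathcal F_{\le0}$ and $\mathcal F_{>g}$ for half lines. A function is *local* if it depends on finitely many $\omega_j$. The letters $C$ and $c$ denote positive constants that may change from line to line.

We make three assumptions.

(i) There is a function $u\ge0$ with $Ee^{\varepsilon u(\xi_0)}<\infty$ for some $\varepsilon>0$. For each large $g$ there is a nonincreasing sequence $\delta_g(i)\ge0$, $i\ge1$, whose sum $d_g$ tends to 0 as $g\to\infty$. For all finite $J_-\subset(-\infty,0]$ and $J_+\subset(g,\infty)$, the law of $(\xi_{J_-},\xi_{J_+})$ has a density $\rho$ with respect to the product of its marginals, and

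$$|\log\rho|\le d_g+\sum_{j\in J_-}\delta_g(1-j)u(\xi_j)+\sum_{j\in J_+}\delta_g(j-g)u(\xi_j).\tag{2.1}$$

(ii) For some $\theta_1,\theta_2>0$, the variable $\Lambda(\xi_1)=E(e^{\theta_1X_1}+e^{-\theta_2X_1}+b_1^{\theta_1}\mid\xi_1)$ has finite moments of all orders.

(iii) There are no $t\ne0$ and measurable $w$ with $|w|=1$ such that $e^{itX_1}=(w\circ T)/w$ a.s.

Condition (iii) is what we mean by nonlattice. By (i), $T$ is mixing under $P$. Lemma 3.2 will show that $\kappa(\theta)=\lim n^{-1}\log Ee^{\theta S_n}$ exists on $[0,\theta_1]$. We assume stability and the Lundberg equation:

$$EX_1<0,\qquad \kappa(\alpha)=0\quad\text{for some }\alpha\in(0,\theta_1).\tag{2.2}$$

REMARK 2.1. (a) The background is $\psi$-mixing if $P(A\cap B)/(P(A)P(B))\to1$ as $g\to\infty$, uniformly over nonnull $A\in\sigma(\xi_j;j\le0)$ and $B\in\sigma(\xi_j;j>g)$. This is (i) with $u=0$. If the increments themselves are $\psi$-mixing and have all exponential moments, then (i) and (ii) hold in discrete time with $\xi_k=X_k$.

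(b) For a Markov additive process with light tails and a finite irreducible background $M(t)$, conditions (i) and (ii) hold with $\xi_k=(M(k-1),M(k))$.

(c) Condition (iii) holds if, for each $t\ne0$, $|E(e^{itX_1}\mid\xi_1)|<1$ with positive probability. Indeed, conditioning on $\xi$ then gives $E(fe^{itS_n}f'\circ T^n)\to0$ for bounded local $f,f'$, and hence for all bounded $f,f'$. This fails for $f=w$ and $f'=\bar w$.

The weight $u$ is there to admit the following example, proved in Section A.1.

LEMMA 2.1. *A stationary Gaussian sequence with covariances $r_k$ satisfies* (i) *if $\sum_{k\ge1}k|r_k|<\infty$ and its spectral density has no zero.*

We close this section with a normalization. Since $\log\Lambda$ has all exponential moments, there is a function $G\ge0$ with $G(x)/x\to\infty$ and $Ee^{G(\log\Lambda)}<\infty$. Replace $u$ by a small multiple of $u+G(\log\Lambda)$, and enlarge $\delta_g$ by a constant factor. We may thus assume that

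$$Ee^{3u(\xi_0)}<\infty,\qquad\log\Lambda\le\varepsilon u+C_\varepsilon\quad\text{for every }\varepsilon>0.\tag{2.3}$$

Put $\varphi_\theta(\xi_1)=\log E(e^{\theta X_1}\mid\xi_1)$. By Jensen's inequality, $|\varphi_\theta|\le C\log\Lambda$ for $0\le\theta\le\theta_1$.

**3. Tilted laws and the dual law.** In this section we show that exponential tilting preserves a form of (i), uniformly in the set of tilted sites. For $\theta\in[0,\theta_1]$ and a finite $J\subset\mathbb Z$, let

$$\Phi_J=\sum_{j\in J}\varphi_\theta(\xi_j),\qquad Z_J=Ee^{\Phi_J},\qquad dP_J=Z_J^{-1}\exp\Big(\theta\sum_{j\in J}X_j\Big)dP.$$

Under $P_J$ the background has density $e^{\Phi_J}/Z_J$. Given the background, the $\eta_j$ are still independent, and for $j\in J$ the law of $\eta_j$ is multiplied by $e^{\theta X_j-\varphi_\theta(\xi_j)}$. We write $Z_n(\theta)=Z_{(0,n]}=Ee^{\theta S_n}$.

A *weight* is a sum $V=\sum_jc_ju(\xi_j)$ with constants $c_j\ge0$, and its *mass* is $|V|=\sum_jc_j$. If $E_Je^{u(\xi_j)}\le K$ for all $j$, then Hölder's and Jensen's inequalities give

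$$E_Je^{V}\le K^{|V|},\qquad E_Je^{-V}\ge K^{-|V|}\qquad\text{for }|V|\le1.\tag{3.1}$$

LEMMA 3.1. *The constant $K=\sup_{\theta,J,k}E_Je^{u(\xi_k)}$ is finite.*

PROOF. Let $K_N$ be the supremum over sets of at most $N$ sites. It is finite by (2.3). Fix $g$ with $d_g\le1/12$. Given such a set $J$ and a site $k$, put $H=J\cap[k-g,k+g]$ and $J'=J\setminus H$. Let $J_-$ and $J_+$ be the parts of $J'$ on the two sides of $k$. Apply (2.1) on each side of $k$, and then (3.1), to get

$$Ee^{\Phi_{J'}+2u(\xi_k)}\le CK_N^{4d_g}Z_{J_-}Z_{J_+}.$$

Similarly, $Z_{J'}\ge cK_N^{-2d_g}Z_{J_-}Z_{J_+}$. Hence $E_{J'}e^{2u(\xi_k)}\le CK_N^{1/2}$. By (2.3), $|\Phi_H|\le C+V$ for a weight of mass $1/8$. Therefore

$$E_Je^{u(\xi_k)}=\frac{E_{J'}e^{\Phi_H+u(\xi_k)}}{E_{J'}e^{\Phi_H}}\le C\,\frac{(E_{J'}e^{2V})^{1/2}(E_{J'}e^{2u(\xi_k)})^{1/2}}{E_{J'}e^{-V}}\le CK_N^{1/2}.$$

The constant does not depend on $N$, so $K_N\le C^2$. □

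By (2.3) and (3.1), every moment of $\Lambda(\xi_k)$ under $P_J$ is bounded uniformly in $J$ and $k$. So adding or removing a bounded number of sites changes $Z_J$ by a bounded factor. It also multiplies the background law by a density all of whose moments are uniformly bounded.

LEMMA 3.2. *The limit $\kappa$ exists, and $c\le Z_n(\theta)e^{-n\kappa(\theta)}\le C$ for all $n$ and $\theta\in[0,\theta_1]$. Furthermore, $\kappa<0$ on $(0,\alpha)$.*

PROOF. Remove $g$ consecutive sites after $l$ from $(0,l+n]$, and use (2.1) and (3.1). This gives $c\le Z_{l+n}/(Z_lZ_n)\le C$, and the first assertion follows by subadditivity.

Fix $s>0$. By convexity, $\varphi_{2s/n}\le Csn^{-1}\log\Lambda$ for large $n$, so $e^{sS_n/n}$ is bounded in $L^2$. The ergodic theorem gives $\log Z_n(s/n)\to sEX_1$. Hence $|s\kappa'(0+)-sEX_1|\le C$ for every $s$, so $\kappa'(0+)=EX_1<0$. The last assertion follows because $\kappa$ is convex. □

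From now on the tilt is $\theta=\alpha$, so that $c\le Z_n\le C$.

LEMMA 3.3. *For each $p>1$ there is $C_p$ with the following property. If $I$ is an interval, $J\cap I=J'\cap I$, and $F\ge0$ is $\mathcal F_I$-measurable, then*

$$E_JF\le C_p(E_{J'}F^p)^{1/p}.$$

PROOF. By Jensen's inequality we may assume that $F$ is a function of $\xi_I$, with $I$ finite. Such inequalities can be composed, so it suffices to compare $J$ with $J\cap I$ in both directions. First remove from $J$ the at most $2g$ sites outside $I$ that are within distance $g$ of it. Hölder's inequality covers this change. By (2.1) and (3.1), the resulting law of $\xi_I$ has a density between $ce^{-V}$ and $Ce^{V}$ with respect to its law under $P_{J\cap I}$, where $|V|\le4d_g$. Take $g$ large, depending only on $p$, and apply Hölder's inequality again. □

In particular, for each finite $I$, the densities of $\xi_I$ under the $P_J$ are bounded in $L^2(P)$. So every sequence of convex combinations of the $P_J$ has a subsequence along which these densities converge weakly in $L^2(P)$ for all finite $I$. The limits define a law of the background. Let $\tilde P$ and $Q$ be such limits of

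$$\frac{\sum_{n=1}^NZ_nP_{(-n,0]}}{\sum_{n=1}^NZ_n}\qquad\text{and}\qquad\frac1N\sum_{n=1}^NP_{(-n,N-n]},$$

respectively. We extend them to $\Omega$ by tilting the conditional law of $\eta_j$ for $j\le0$ under $\tilde P$, and for all $j$ under $Q$. We call $\tilde P$ the *dual law*. The law $Q$ is stationary.

For finite $H$, let $Q^H$ have density proportional to $\exp(-\alpha\sum_{j\in H}X_j)$ with respect to $Q$. It is a limit of convex combinations of laws $P_{J\setminus H}$. Inequality (3.1) and Lemma 3.3 pass to the limit. They therefore hold for $\tilde P$, $Q$ and $Q^H$, with tilted sets $(-\infty,0]$, $\mathbb Z$ and $\mathbb Z\setminus H$, and also for infinite intervals $I$. Put

$$W_g=\sum_{j>0}\delta_g(j)u(\xi_j),\qquad c_g=(eK)^{d_g}.$$

LEMMA 3.4. (a) *For $F\ge0$ and $n\ge0$, $\tilde E(F\circ T^n)=\tilde E(Fe^{\alpha S_{-n}})$.*

(b) *On $\mathcal F_{\le0}$, $\tilde P$ has a density $h$ with respect to $Q$, and all moments of $h$ are finite.*

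(c) *For large $g$ and $\mathcal F_{>0}$-measurable $F\ge0$,*

$$c_g^{-1}\tilde E\big((Fe^{-W_g})\circ T^g\big)\le EF\le c_g\tilde E\big((Fe^{W_g})\circ T^g\big).$$

(d) *For large $g$, the product of the $Q$-laws of $\omega_{\le0}$ and $\omega_{>g}$ is absolutely continuous with respect to their joint law.*

(e) *$Q(S_n\le cn)\le Ce^{-cn}$ for $n\ge0$, and $\tilde P(S_j\ge-c|j|)\le Ce^{-c|j|}$ for $j\in\mathbb Z$.*

PROOF. (a) For bounded local $F$, stationarity gives $Z_nE_{(-n,0]}(e^{\alpha X_1}F\circ T)=Z_{n+1}E_{(-n-1,0]}F$. Since $c\le Z_n\le C$, averaging yields $\tilde E(e^{\alpha X_1}F\circ T)=\tilde EF$. This extends to all $F\ge0$, and iteration gives (a).

(b) This is Lemma 3.3 with $I=(-\infty,0]$.

(c) Let $J\subset(-\infty,0]$. By (2.1) and (3.1), the $P_J$-law of $\xi_{(g,l]}$ has a density between $c_g^{-1}e^{-V}$ and $c_ge^{V}$ with respect to its $P$-law. Here $V$ is the part of $W_g\circ T^g$ carried by $(g,l]$. Pass to the limit in $J$, and then in $l$.

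(d) It suffices to consider the background. Let $A$ be an event determined by $\xi_{(-l,0]}$ and $\xi_{(g,l]}$. Let $J\supset(-l,l]$ be an interval, and let $J_\pm$ be the two components of $J\setminus(0,g]$. Use Lemma 3.3 on each factor, then (2.1), and finally restore the $g$ missing sites. Each step costs one application of the Cauchy–Schwarz inequality:

$$(Q\otimes Q)(A)\le C(P_{J_-}\otimes P_{J_+})(A)^{1/2}\le CP_{J_-\cup J_+}(A)^{1/4}\le CP_J(A)^{1/8}.$$

Hence $(Q\otimes Q)(A)\le CQ(A)^{1/8}$ with $C$ independent of $l$, which proves (d).

(e) Both $P(S_n\ge-\varepsilon n)$ and $P_{(0,n]}(S_n\le\varepsilon n)$ are at most $Ce^{\alpha\varepsilon n/2}Z_n(\alpha/2)$. This is exponentially small for small $\varepsilon$ by Lemma 3.2. Now apply Lemma 3.3. □

**4. A renewal theorem for the tilted process.** We next prove a substitute for the Markov renewal theorem. Fix $g$ as in Lemma 3.4(d).

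We use the following fact about a unitary group $(U_x)$ indexed by $\mathbb Z$ or $\mathbb R$. Let $\mathcal W_\pm$ be the closed span of all weak limit points of orbits $U_x\chi$ as $x\to\pm\infty$. Then

$$\mathcal W_+=\mathcal W_-.\tag{4.1}$$

Indeed, if $\chi'$ is orthogonal to one of these spaces, then $\langle U_x\chi',\chi'\rangle\to0$ in one direction, and by conjugation in both. So $\langle U_x\chi,\chi'\rangle\to0$ in both directions for $\chi$ in the closed span of the orbit of $\chi'$. For $\chi$ orthogonal to this span, the inner product vanishes. Thus $\chi'$ is orthogonal to both spaces.

LEMMA 4.1. *The shift is mixing under $Q$, and $m:=E_QX_1=\kappa'(\alpha)>0$.*

PROOF. Consider the shift on $L^2(Q)$. Since local functions are dense, the elements of $\mathcal W_+$ are $\mathcal F_{>g}$-measurable and those of $\mathcal W_-$ are $\mathcal F_{\le0}$-measurable. By (4.1) and Lemma 3.4(d) they are constant. This proves mixing.

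The mean $m$ is finite by (ii), and positive by Lemma 3.4(e). By Lemma 3.3, $S_n/n\to m$ in $P_{(0,n]}$-probability. As in Lemma 3.2, it follows that $Z_n(\alpha+s/n)/Z_n(\alpha)\to e^{sm}$ for every real $s$, and then that both one-sided derivatives of $\kappa$ at $\alpha$ equal $m$. □

The laws $P$ and $Q$ are mutually singular, so (iii) has to be transferred.

LEMMA 4.2. *Condition* (iii) *holds under $Q$.*

PROOF. Suppose that $e^{itX_1}=(w\circ T)/w$ $Q$-a.s. Choose a bounded local $f$ with $E_Q(f\bar w)\ne0$. We have $e^{-itS_n}f\circ T^n=w\cdot(f\bar w)\circ T^n$. Averaging over positive $n$ shows that $w$ is $\mathcal F_{>0}$-measurable, and averaging over negative $n$ shows that it is $\mathcal F_{\le0}$-measurable, up to null sets. So, for any $\varepsilon>0$, there are $L$ and functions $f_-$ of $\omega_{(-L,0]}$ and $f_+$ of $\omega_{(0,L]}$ with

$$|f_\pm|=1,\qquad Q(|f_\pm-w|>1/4)\le\varepsilon.$$

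Put $G_n=f_-e^{itS_n}(\bar f_+\circ T^n)$. The law $Q^{(0,n]}$ is equivalent to $Q$, so $e^{itS_n}=(w\circ T^n)/w$ also holds under it. Lemma 3.3 on $(-\infty,0]$ and on $(n,\infty)$ gives

$$Q^{(0,n]}(|G_n-1|>1/2)\le C\varepsilon^{1/2}.$$

Let $J_n=(-L,0]\cup(n,n+L]$. Lemma 3.3 on $(-L,n+L]$ bounds the $P_{J_n}$-probability of this event by $C\varepsilon^{1/4}$, where $C$ depends on neither $L$ nor $n$. Fix $\varepsilon$ so small that $\operatorname{Re}E_{J_n}G_n\ge1/4$. Since $Z_{J_n}\ge e^{2L\alpha EX_1}$, we obtain

$$\inf_{n\ge1}\operatorname{Re}E(f_1e^{itS_n}f_2\circ T^n)>0,\qquad f_1=f_-e^{-\alpha S_{-L}},\quad f_2=\bar f_+e^{\alpha S_L}.$$

By (ii), the products $f_1\cdot f_2\circ T^n$ are bounded in $L^{\theta_1/\alpha}(P)$. So we may truncate $f_1$ and $f_2$ and keep the infimum positive. By the mean ergodic theorem, the unitary operator $f\mapsto e^{itX_1}f\circ T$ on $L^2(P)$ then has a nonzero fixed vector. Its modulus is constant by ergodicity. This contradicts (iii). □

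LEMMA 4.3. *Let $f\in L^p(Q)$ and $f'\in L^q(Q)$ be nonnegative, where $p,q<\infty$ and $1/p+1/q<1$. Then*

$$e^{\alpha x}\sum_{n\ge0}E_Q\big(f\cdot(f'\circ T^n)\,e^{-\alpha S_n};\,S_n>x\big)$$

*is at most $C_{p,q}\|f\|_p\|f'\|_q$ for all real $x$, and converges to $E_Qf\,E_Qf'/(\alpha m)$ as $x\to\infty$.*

PROOF. The map $\hat T(\omega,y)=(T\omega,y-X_1)$ preserves $Q\otimes dy$. Put $M_n=\max_{k\le n}S_k$. Almost every orbit of $\hat T$ meets $D=\{M_0\le y<M_1\}$ exactly once. The measure of $D$ is $E_Q(M_1-M_0)=\lim M_n/n=m$. Let $\mathcal H$ be the space of $\hat T$-invariant functions that are square integrable on $D$. The translations $(U_x\chi)(\omega,y)=\chi(\omega,y+x)$ form a strongly continuous unitary group on $\mathcal H$, and preserve every $L^r(D)$ norm.

For bounded $\zeta$ with compact support, define the invariant function

$$[f,\zeta](\omega,y)=\sum_{n\in\mathbb Z}f(T^n\omega)\zeta(y-S_n).$$

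Let $\nu$ be the number of $n$ for which $|S_n|$ is at most the diameter of the support. All its moments are finite by Lemma 3.4(e). Hence, for $1\le r<p$,

$$\int_D|[f,\zeta]|^r\le E_Q(|f|^r\nu^{r-1})\int|\zeta|^r\le C\|f\|_p^r.$$

Unfolding the sum gives

$$\int_D[f,\zeta]\,U_x[f',\zeta']=\sum_{n\in\mathbb Z}E_Q\Big(f\cdot(f'\circ T^n)\int\zeta(y)\zeta'(y+x-S_n)\,dy\Big).\tag{4.2}$$

By Hölder's inequality, the measure $\mu=\sum_{n\ge0}E_Q(f\cdot f'\circ T^n;S_n\in\cdot)$ gives mass at most $C\|f\|_p\|f'\|_q$ to every unit interval. This proves the bound.

We claim that $\mathcal W_+=\mathcal W_-$ consists of constants. The functions $[f,\zeta]$ with $f$ bounded and local span a dense subspace of $\mathcal H$, and $\mathcal H$ maps continuously into $L^1(\Omega\times[-R,R])$ for each $R$. For fixed $n_0$, the sum of the terms of $U_x[f,\zeta]$ with $n\le n_0$ tends to 0 in the latter space as $x\to\infty$, since it vanishes unless $M_{n_0}\ge x-C$. If $n_0$ is large, the other terms are functions of $(\omega_{>g},y-S_g)$. The same argument applies as $x\to-\infty$. So every $\chi\in\mathcal W_+$ has the two forms

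$$\chi(\omega,y)=\chi_-(\omega_{\le0},y)=\chi_+(\omega_{>g},y-S_g).$$

By convolving in $y$ with an approximate identity, we may assume that these functions are continuous in $y$.

Thus $\chi_-(\omega_{\le0},\cdot)$ and $\chi_+(\omega_{>g},\cdot)$ are a.s. translates of each other. By Lemma 3.4(d), this remains true when $\omega_{\le0}$ and $\omega_{>g}$ are sampled independently. Fubini's theorem yields a deterministic $\chi_0$ such that $\chi(\omega,\cdot)=\chi_0(\cdot+s(\omega))$. Here $s$ is determined modulo the group of periods of $\chi_0$, and is measurable as such. Invariance under $\hat T$ gives $X_1=s\circ T-s$ modulo this group. If $\chi_0$ is not constant, the group is contained in $(2\pi/t)\mathbb Z$ for some $t\ne0$. Then $w=e^{its}$ contradicts Lemma 4.2, and the claim follows.

Hence $U_x\chi$ converges weakly to $m^{-1}\int_D\chi$. For bounded $f$ and $f'$, (4.2) therefore converges to $m^{-1}E_Qf\,E_Qf'\int\zeta\int\zeta'$, and the terms with $n<0$ do not contribute. So $\mu(x+\cdot)$ converges vaguely to $m^{-1}E_Qf\,E_Qf'$ times Lebesgue measure. The uniform bound extends this to general $f,f'$ and to the test function $e^{-\alpha y}1(y>0)$. □

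**5. Asymptotic behavior of the hitting probability.** We begin with the duality that reduces probabilities under $P$ to Lemma 4.3. Throughout this section, $f$ is a function of $\xi_{(-L,L]}$ with $0\le f\le1$. It represents a condition on the initial background. For $F\ge0$, put

$$f_g^\pm=f\exp\big(-\Phi_{(-L-g,0]}\pm W_g\circ T^{-L}\big),\qquad F_g^\pm=h\,\tilde E(Fe^{\pm W_g}\mid\mathcal F_{\le0}).$$

LEMMA 5.1. *Let $g$ be large, $n\ge L$, and let $\gamma\ge0$ be a Borel function. If $G$ is $\mathcal F_{>0}$-measurable and $0\le G\le F\circ T^n$ everywhere, then*

$$E(fG\gamma(S_n))\le c_gE_Q\big(f_g^+\cdot(F_g^+\circ T^n)\,e^{-\alpha S_n}\gamma(S_n)\big).\tag{5.1}$$

*If moreover $G=F\circ T^n$, the reverse inequality holds with $c_g^{-1}$, $f_g^-$ and $F_g^-$.*

PROOF. Put $G'=fG\gamma(S_n)$. Apply Lemma 3.4(c) to $G'\circ T^L$, and then Lemma 3.4(a), to get

$$EG'\le c_g\tilde E\Big(\big(G'e^{W_g\circ T^{-L}}\big)\circ T^{-n}\;e^{\alpha S_{-n-L-g}}\Big).$$

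The $\eta_j$ with $-n-L-g<j\le-n$ occur only in the last factor. Integrating them out replaces that factor by $\exp(\alpha S_{-n}-\Phi_{(-n-L-g,-n]})$. Next, bound $G\circ T^{-n}$ by $F$.

Since $\delta_g$ is nonincreasing, the part of $W_g\circ T^{-n-L}$ carried by positive sites is at most $W_g$. After this bound, every factor other than $Fe^{W_g}$ is $\mathcal F_{\le0}$-measurable. Condition on $\mathcal F_{\le0}$ and change to $Q$ by Lemma 3.4(b). Restoring the omitted part of the weight only increases the expectation, and the stationarity of $Q$ gives (5.1). With the signs of the weights reversed, each inequality is reversed. □

LEMMA 5.2. (a) *The limit $Z(f)=\lim_nE(fe^{\alpha S_n})$ exists, and $Z(1)>0$. For bounded local $F$,*

$$\lim_{n\to\infty}E(fe^{\alpha S_n}F\circ T^n)=Z(f)\tilde EF.\tag{5.2}$$

(b) *Let $\theta>\alpha$, $R\ge0$, and let $A$ be an event. If $R_n$ is $\mathcal F_{>0}$-measurable and $0\le R_n\le(R1_A)\circ T^n$ for each $n$, then*

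$$\sum_{n\ge0}P(e^{S_n}R_n>y)\le Cy^{-\alpha}(1+\tilde ER^\theta)\tilde P(A)^c,\qquad y>0,\tag{5.3}$$

*where $C$ and $c$ do not depend on $R$ or $A$.*

(c) *If $R\ge0$ is local, $\tilde ER^\theta<\infty$ for some $\theta>\alpha$, and $n_0$ is large, then*

$$\lim_{y\to\infty}y^\alpha\sum_{n\ge n_0}E(f;\,e^{S_n}R\circ T^n>y)=\frac{Z(f)}{\alpha m}\tilde ER^\alpha.\tag{5.4}$$

PROOF. (a) We may assume $F\ge0$. Take $\gamma(s)=e^{\alpha s}$ in Lemma 5.1. For large $g$, the functions $f_g^\pm$ and $F_g^\pm$ belong to $L^2(Q)$. Since $Q$ is mixing, all limit points of the sequence in (5.2) lie between the two numbers

$$c_g^{\pm1}E_Qf_g^\pm\,\tilde E(Fe^{\pm W_g}).$$

Put $z_g=E_Q\exp(-\Phi_{(-L-g,0]})$. The lower bound for $f=F=1$, together with (3.1) under $Q^{(-L-g,0]}$ and $\tilde P$, gives $z_g\le c_gK^{2d_g}\sup_nZ_n$. Using (3.1) again,

$$0\le E_Qf_g^+-E_Qf_g^-\le z_g(K^{d_g}-K^{-d_g})\to0.$$

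Also $c_g\to1$ and $\tilde E(Fe^{\pm W_g})\to\tilde EF$. This proves (5.2), with $Z(f)=\lim_gE_Qf_g^\pm$. Lemma 3.2 gives $Z(1)>0$.

(b) Given $p>1$, choose $p'\in(1,p)$ and $q$ with $1/p'+1/q<1$. Take $f=1$ and $L=0$. For large $g$ we have $f_g^+\in L^q(Q)$, and Hölder's inequality gives $\|F_g^+\|_{L^{p'}(Q)}\le C(\tilde EF^p)^{1/p}$. Lemmas 5.1 and 4.3 yield

$$\sum_{n\ge0}E(G_n;S_n>x)\le C_pe^{-\alpha x}(\tilde EF^p)^{1/p}\tag{5.5}$$

whenever $G_n$ is $\mathcal F_{>0}$-measurable and $0\le G_n\le F\circ T^n$.

Split the sum in (5.3) according to $R_n\in(0,1]$ or $R_n\in(e^{i-1},e^i]$, $i\ge1$. Choose $p>1$ and $s<1$ with $\theta s/p>\alpha$. Then (5.3) follows from (5.5) and

$$\tilde P(A,R>e^{i-1})\le\tilde P(A)^{1-s}\big(e^{-\theta(i-1)}\tilde ER^\theta\big)^s.$$

(c) If $R$ is an indicator, apply Lemma 5.1 with $\gamma(s)=1(s>\log y)$, then Lemma 4.3, and finally let $g\to\infty$. Scaling gives (5.4) for simple $R$. Approximation from both sides gives it for bounded $R$. Large values of $R$ are removed by (5.3). □

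By (5.2), $\tilde P$ is the limit of $P_{(-n,0]}$ on local events. So it does not depend on the subsequence chosen in Section 3.

We treat maxima and discounted sums together. Let $\Gamma:\ell^1(\mathbb Z)\to\mathbb R$ be invariant under shifts, with

$$\Gamma(sa)=s\Gamma(a)\quad(s\ge0),\qquad|\Gamma(a)-\Gamma(a')|\le\|a-a'\|_1.$$

Let $B_k=B_0\circ T^k$ be local, with $|B_k|\le b_k$. Define $a_n=e^{S_n}B_{n+1}$ for $n\in\mathbb Z$, and let

$$A_\infty=\{S_j<0\text{ for }j<0,\ S_j\le0\text{ for }j>0\}.$$

THEOREM 5.1. *Assume* (i)–(iii) *and* (2.2). *Then*

$$\lim_{y\to\infty}y^\alpha E\big(f;\,\Gamma(a1_{[0,\infty)})>y\big)=\frac{Z(f)}{\alpha\kappa'(\alpha)}\,\tilde E\big((\Gamma(a)^+)^\alpha;\,A_\infty\big).\tag{5.6}$$

*The last expectation is finite. It is positive if and only if $\tilde P(\Gamma(a)>0)>0$.*

PROOF. Put $b_j'=b_{j+1}$ for $j\ge0$, and $b_j'=e^{-X_{j+1}}b_{j+1}$ for $j<0$. Then $|a_j|\le e^{S_j}b_j'$ in the first case, and $|a_j|\le e^{S_{j+1}}b_j'$ in the second. Choose $\theta>\alpha$ with $\theta/\theta_1+(\theta-\alpha)/\theta_2\le1$. By Hölder's inequality, the conditional $\tilde P$-expectation of $(b_j')^\theta$ given $\xi$ is at most a fixed power of $\Lambda(\xi_{j+1})$. Thus

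$$\sup_j\tilde E(b_j')^\theta<\infty.$$

Together with Lemma 3.4(e), this shows that $a\in\ell^1$ $\tilde P$-a.s. and that $\tilde E(|a_j|^\alpha;A_\infty)\le Ce^{-c|j|}$. Hence $\tilde E(\|a\|_1^\alpha;A_\infty)<\infty$. Under $P$, the negative drift gives $a1_{[0,\infty)}\in\ell^1$ a.s.

Define $A_k$ like $A_\infty$, but with $|j|\le k$, and put $R^{(k)}=\Gamma(a1_{[-k,k]})^+1_{A_k}$. This function is local and at most $\sum_{|j|\le k}b_j'$, so $\tilde E(R^{(k)})^\theta\le Ck^{\theta+1}$. The event

$$A_k'=\{S_j\ge0\text{ for some }|j|>k\}$$

contains $A_k\setminus A_\infty$, and $\tilde P(A_k')\le Ce^{-ck}$. By Hölder's inequality on $A'_k$ and dominated convergence on $A_\infty$,

$$\tilde E(R^{(k)})^\alpha\to\tilde E\big((\Gamma(a)^+)^\alpha;A_\infty\big).\tag{5.7}$$

Let $N$ be the first index at which $(S_n)_{n\ge0}$ attains its maximum. Let $a^{(k)}$ be the restriction of $a1_{[0,\infty)}$ to $[N-k,N+k]$. Since $E|a_l|^{\theta_1}<\infty$ for $l\ge0$, any bounded range of values of $N$ contributes $o(y^{-\alpha})$ to $P(\Gamma(a^{(k)})>y)$.

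For $n\ge k$, the event $\{N=n\}$ is contained in $T^{-n}A_k$, and on it $\Gamma(a^{(k)})^+=e^{S_n}R^{(k)}\circ T^n$. The difference $T^{-n}A_k\setminus\{N=n\}$ belongs to $\mathcal F_{>0}$ and is contained in $T^{-n}A_k'$. So (5.3) and (5.4) give

$$\limsup_{y\to\infty}\Big|y^\alpha E(f;\Gamma(a^{(k)})>y)-\frac{Z(f)}{\alpha m}\tilde E(R^{(k)})^\alpha\Big|\le Ck^{\theta+1}e^{-ck}.\tag{5.8}$$

It remains to bound the omitted terms. Suppose that $\|a1_{[0,\infty)}-a^{(k)}\|_1>y/k$. Then for some $l\ge0$, the number $j=N-l$ satisfies

$$|j|>k,\qquad l+j\ge0,\qquad S_{l+j}\ge S_l,\qquad e^{S_l}b_{l+1}>y|j|^{-3}.$$

For each $j$, apply (5.3) with $R=b_1$ and $A=\{S_j\ge0\}$. This gives

$$P\big(\|a1_{[0,\infty)}-a^{(k)}\|_1>y/k\big)\le Cy^{-\alpha}\sum_{|j|>k}|j|^{3\alpha}e^{-c|j|}.$$

Now use (5.8) at the levels $y(1\pm1/k)$, and let $k\to\infty$. With (5.7), this proves (5.6).

Finally, $S_j\to-\infty$ in both directions $\tilde P$-a.s., so $T^n\omega\in A_\infty$ for exactly one $n$. Shifts preserve the sign of $\Gamma(a)$, and by Lemma 3.4(a) they preserve $\tilde P$-null sets. This proves the last assertion. □

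Taking $\Gamma(a)=\sup_na_n$ and $B_k=b_k$ gives the Cramér–Lundberg approximation.

THEOREM 5.2. *Assume* (i)–(iii) *and* (2.2). *Then $Z=\lim_nEe^{\alpha Y(n)}$ exists, and* (1.1) *holds with*

$$C_*=\frac{Z}{\alpha\kappa'(\alpha)}\,\tilde E\Big(\exp\Big(\alpha\sup_{t\in\mathbb R}Y(t)\Big);\,A_\infty\Big)\in(0,\infty).\tag{5.9}$$

*For the hitting probability conditioned on a local background event $A$ of positive probability, $Z$ is replaced by $\lim_nE(e^{\alpha Y(n)}\mid A)$.*

REMARK 5.1. In discrete time the supremum in (5.9) is zero on $A_\infty$, which gives the formula in Section 1. For independent increments it becomes the classical constant

$$\frac{P(S_n\le0\text{ for all }n\ge1)\,Q(S_n>0\text{ for all }n\ge1)}{\alpha\kappa'(\alpha)}.$$

For a finite Markov background, $\lim_nE(e^{\alpha Y(n)}\mid M(0)=i)$ is proportional to the eigenvector $h_i^{(\alpha)}$ in (5.10) of Miyazawa (2004).

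The following examples, verified in Section A.2, show limits to weakening (i).

PROPOSITION 5.1. (a) *There is a walk with bounded increments that satisfies* (ii), (iii) *and* (2.2), *whose background is $\phi$-mixing at an exponential rate, and for which $x^{-1}\log\Psi(x)\to-\alpha$ but $e^{\alpha x}\Psi(x)\to0$.*

(b) *Consider the walk with increments $X_k=\xi_k-v$, where $v>0$ and $\xi$ is centered Gaussian with summable nonnegative covariances and positive spectral density. Then* (1.1) *holds if and only if $\sum_kkr_k<\infty$.*

**6. Applications.** We first consider a Cox risk process in a Gaussian environment. Let $\xi$ be as in Lemma 2.1. During $(k-1,k]$, premiums are collected at rate $v(\xi_k)$, which may have either sign, and claims arrive at rate $\lambda(\xi_k)>0$. The claim sizes are i.i.d. and nonarithmetic, with a finite exponential moment of order $\theta_1$. Then $\log\Lambda\le C(1+|v|+\lambda)$. Hence (ii) holds if $v$ and $\lambda$ are locally bounded and $o(s^2)$ as $|s|\to\infty$. Condition (iii) holds by Remark 2.1(c). So (2.2) implies (1.1). No continuity of $v$ or $\lambda$ is needed.

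Next, let $Y$ be the net input of a fluid queue. The stationary content at time 0 is $\sup_{t\le0}(Y(0)-Y(t))$. Conditions (i), (iii) and (2.2) are unchanged by time reversal. If (ii) holds for the reversed pieces, Theorem 5.2 shows that the content has an exactly exponential tail with the same $\alpha$.

Now suppose that the reserve is invested. Let $B_n$ be the net loss and $-X_n$ the logarithmic return in period $n$, so that the reserve satisfies $U_n=e^{-X_n}(U_{n-1}-B_n)$. Ruin from $U_0=y$ occurs if and only if $\sup_n\sum_{k=0}^na_k>y$. Theorem 5.1 applies with $\Gamma(a)=\sup_n\sum_{k\le n}a_k$ and with $\Gamma(a)=\sum_ka_k$.

COROLLARY 6.1. *Let $B_k$ be a function of $\omega_k$. Assume* (i)–(iii) *and* (2.2), *with $b_k=1+|B_k|$. Then the limits*

$$\lim_{y\to\infty}y^\alpha P\Big(\inf_nU_n<0\,\Big|\,U_0=y\Big),\qquad\lim_{y\to\infty}y^\alpha P\Big(\sum_{n\ge0}e^{S_n}B_{n+1}>y\Big)$$

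*exist and are given by* (5.6). *Both are positive if $B_1>0$.*

We finally consider self-exciting claims. Primary claims arrive after time 0 as a Poisson process. Each claim generates further claims at rate $\ell(t)$ at delay $t$, where $0<\int\ell<1$. The sizes are positive, i.i.d., nonarithmetic and independent of the arrivals, and the premium rate is $v>0$. This is the linear Hawkes risk model. Palmowski, Pojer and Thonhauser (2025) obtained exact asymptotics for exponential kernels, where the intensity is Markov.

Let $\eta_k$ record the clusters whose primary claims arrive in $(k-1,k]$. Let $X_k$ be their total claim amount minus $v$. These variables are i.i.d., and the background is trivial.

THEOREM 6.1. *Suppose that $EX_1<0$, $Ee^{\alpha X_1}=1$ and $Ee^{\theta_1X_1}<\infty$, where $0<\alpha<\theta_1$. Then, for the Hawkes risk model, $e^{\alpha x}\Psi(x)$ converges to a finite limit. The limit is positive if and only if $\int_0^\infty t\ell(t)\,dt<\infty$.*

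PROOF. Conditions (i)–(iii) hold with $b_k=e^{X_k+v}$. Modify the claim surplus during $(n,n+1]$ by treating the clusters of all periods $k\le n-L$ as fully paid. The modified ruin probability satisfies $\Psi_L\ge\Psi$. For $n\ge L$, the maximum of the modified surplus in this period is $S_n+\log B^L_{n+1}$, where $B^L$ is local and $B^L_{n+1}\le b_{n+1}$. The first $L$ periods contribute $o(e^{-\alpha x})$. So Theorem 5.1 gives $e^{\alpha x}\Psi_L(x)\to C_L$.

As $L\to\infty$, $B^L$ decreases to a limit $B^\infty$. By dominated convergence, $C_L$ decreases to the constant $C_\infty$ obtained from (5.6) with $B^\infty$. Note that $B^\infty_{n+1}>0$ exactly when the amount outstanding at time $n$, from all periods $k\le n$, is finite.

Tilting does not affect the conditional law of the delays, and the tilted number of claims in $\eta_0$ has a finite mean. If $\int t\ell(t)dt<\infty$, then $\tilde P$-a.s. only finitely many clusters are unfinished at a given time. Thus $C_\infty>0$. Apply (5.3) with $R=b_1$, taking for $A$ the event that some cluster of a period $k\le-L$ is unfinished at time 0. We get

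$$e^{\alpha x}(\Psi_L(x)-\Psi(x))\le C\tilde P(A)^c,$$

which tends to 0 as $L\to\infty$. Hence $e^{\alpha x}\Psi(x)\to C_\infty$.

If $\int t\ell(t)dt=\infty$, the second Borel–Cantelli lemma shows that infinitely many claims above some fixed size are outstanding at each time, $\tilde P$-a.s. Then $C_\infty=0$, and $\Psi\le\Psi_L$ completes the proof. □

## APPENDIX

**A.1. Proof of Lemma 2.1.** We use the following theorem of Baskakov (1990). Suppose that a matrix is invertible on $\ell^2(\mathbb Z)$ and its entries are bounded in modulus by $\beta(i-j)$, where $\sum_k(1+|k|)\beta(k)<\infty$. Then its inverse satisfies a bound of the same kind.

We may assume that $\xi$ is centered. Let $\Sigma_J$ be the covariance matrix of $\xi_J$. These matrices are uniformly positive definite. Place translates of all finite sets $J$ disjointly in $\mathbb Z$, and apply the theorem to the direct sum of the $\Sigma_J$, extended by the identity. We obtain one such $\beta$ with $|\Sigma_J^{-1}(i,j)|\le\beta(i-j)$ for all $J$.

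Put $\Sigma=\Sigma_{J_-\cup J_+}$, $\Sigma_0=\Sigma_{J_-}\oplus\Sigma_{J_+}$ and $\Delta=\Sigma-\Sigma_0$. Then

$$2\log\rho=\langle\xi,D\xi\rangle-\log\det(I+\Sigma_0^{-1}\Delta),\qquad D=\Sigma_0^{-1}-\Sigma^{-1}=\Sigma_0^{-1}\Delta\Sigma^{-1}.$$

Let $\bar r(s)=\sum_{k\ge s}|r_k|$. At a site at distance $i$ from the gap $(0,g]$, the absolute row sum of $\Delta$ is at most $\bar r(g+i)$. So the absolute row sum of $D$ is at most

$$\delta_g(i):=C\Big(\bar r(g+i/2)+\bar r(g)\sum_{|k|\ge i/2}\beta(k)\Big).$$

This sequence is nonincreasing, and its sum tends to 0. Since $D$ is symmetric, $|\langle\xi,D\xi\rangle|$ is at most the sum of the $\xi_j^2$ weighted by these row sums. For large $g$, the logarithm of the determinant is bounded in modulus by

$$C\sum_{i,j}|\Delta_{ij}|\le C\sum_{i\ge1}\bar r(g+i).$$

Hence (2.1) holds with $u(s)=s^2$. □

**A.2. Proof of Proposition 5.1.** (a) Let $\xi$ be the stationary Markov chain that follows each visit to 0 by a run through $1,\dots,R$ and then returns to 0, where $P(R\ge n)=2^{-n}/(4n^2)$ for $n\ge1$. From every state it moves to 0 with probability at least $1/2$. So it satisfies Doeblin's condition and is exponentially $\phi$-mixing. Let $X_k$ be uniform on $[-2,-1]$ if $\xi_k=0$, and let $X_k=1$ otherwise. Then (ii) and (iii) hold, and $EX_1<0$.

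Put $\alpha=\log2$. The sum over one cycle has exponential moment of order $\alpha$ at most

$$\tfrac12E2^R\le\tfrac12(1+\pi^2/24)<1.$$

The initial and final incomplete runs have summable exponential moments, since a run of length at least $n$ has probability $O(2^{-n}n^{-2})$. Summing over the number of complete cycles gives $\sum_nEe^{\alpha S_n}<\infty$. Hence $e^{\alpha x}\Psi(x)\to0$. On the other hand, $P(S_n=n)\ge c2^{-n}n^{-2}$. Therefore $\kappa(\alpha)=0$ and $x^{-1}\log\Psi(x)\to-\alpha$.

(b) Put $\sigma^2=\sum_{k\in\mathbb Z}r_k$, so that $\alpha=2v/\sigma^2$. Write $\operatorname{Var}S_n=\sigma^2n-s_n$, where $s_n=2\sum_{k\ge1}\min(k,n)r_k=o(n)$.

Suppose that $\sum kr_k<\infty$. The spectral density is bounded below, so $\xi$ is the sum of a stationary Gaussian sequence and an independent white noise. The argument of Remark 2.1(c) gives (iii), and Theorem 5.2 applies.

Suppose instead that $\sum kr_k=\infty$, so that $s_n\to\infty$. The Gaussian tail bound and the inequality $1/\operatorname{Var}S_n\ge1/(\sigma^2n)+s_n/(\sigma^2n)^2$ give

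$$e^{\alpha x}\Psi(x)\le C\sum_{n\ge1}n^{-1/2}\exp\Big(-\frac{(x-vn)^2}{2\sigma^2n}-\frac{v^2s_n}{2\sigma^4}\Big)\to0.$$

The single term $P(S_n>x)$ with $n=\lceil x/v\rceil$ shows that the logarithmic rate is still $\alpha$. So (1.1) fails. □

## REFERENCES

BABILLOT, M. (2002). On the mixing property for hyperbolic systems. *Israel J. Math.* **129** 61–76.

BASKAKOV, A. G. (1990). Wiener's theorem and the asymptotic estimates of the elements of inverse matrices. *Funct. Anal. Appl.* **24** 222–224.

BASRAK, B. and SEGERS, J. (2009). Regularly varying multivariate time series. *Stochastic Process. Appl.* **119** 1055–1080.

BERBEE, H. C. P. (1979). *Random Walks with Stationary Increments and Renewal Theory.* Mathematisch Centrum, Amsterdam.

BOWEN, R. (1974). Some systems with unique equilibrium states. *Math. Systems Theory* **8** 193–202.

COLLAMORE, J. F. (2009). Random recurrence equations and ruin in a Markov-dependent stochastic economic environment. *Ann. Appl. Probab.* **19** 1404–1458.

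COUDÈNE, Y. (2007). On invariant distributions and mixing. *Ergodic Theory Dynam. Systems* **27** 109–112.

DĘBICKI, K. (2002). Ruin probability for Gaussian integrated processes. *Stochastic Process. Appl.* **98** 151–174.

DUFFIELD, N. G. and O'CONNELL, N. (1995). Large deviations and overflow probabilities for the general single-server queue, with applications. *Math. Proc. Cambridge Philos. Soc.* **118** 363–374.

GHOSH, A. P., HAY, D., HIRPARA, V., RASTEGAR, R., ROITERSHTEIN, A., SCHULTEIS, A. and SUH, J. (2010). Random linear recursions with dependent coefficients. *Statist. Probab. Lett.* **80** 1597–1605.

GLYNN, P. W. and WHITT, W. (1994). Logarithmic asymptotics for steady-state tail probabilities in a single-server queue. *J. Appl. Probab.* **31A** 131–156.

GOLDIE, C. M. (1991). Implicit renewal theory and tails of solutions of random equations. *Ann. Appl. Probab.* **1** 126–166.

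GREY, D. R. (2010). The associated random walk and martingales in random walks with stationary increments. In *Probability and Mathematical Genetics.* Cambridge Univ. Press.

KESTEN, H. (1973). Random difference equations and renewal theory for products of random matrices. *Acta Math.* **131** 207–248.

KESTEN, H. (1974). Renewal theory for functionals of a Markov chain with general state space. *Ann. Probab.* **2** 355–386.

LALLEY, S. P. (1986). Renewal theorem for a class of stationary sequences. *Probab. Theory Related Fields* **72** 195–213.

LALLEY, S. P. (1989). Renewal theorems in symbolic dynamics, with applications to geodesic flows, noneuclidean tessellations and their fractal limits. *Acta Math.* **163** 1–55.

MIYAZAWA, M. (2004). Hitting probabilities in a Markov additive process with linear movements and upward jumps: Applications to risk and queueing processes. *Ann. Appl. Probab.* **14** 1029–1054.

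PALMOWSKI, Z., POJER, S. and THONHAUSER, S. (2025). Exact asymptotics of ruin probabilities with linear Hawkes arrivals. *Stochastic Process. Appl.* **182** 104571.

PALMOWSKI, Z. and ZWART, B. (2007). Tail asymptotics of the supremum of a regenerative process. *J. Appl. Probab.* **44** 349–365.

ROITERSHTEIN, A. (2007). One-dimensional linear recursions with Markov-dependent coefficients. *Ann. Appl. Probab.* **17** 572–608.

SCHMIDLI, H. (1997). An extension to the renewal theorem and an application to risk theory. *Ann. Appl. Probab.* **7** 121–133.
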